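\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\set}[2]{\{\, #1 \mid #2 \,\}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\rev}{^{\mathrm{R}}}
\newcommand{\num}[1]{\langle #1 \rangle}
\newcommand{\AND}{\mathbin{\&}}
\DeclareMathOperator{\corner}{corner}
\DeclareMathOperator{\deep}{deep}

\begin{document}
\sloppy

\title{Inherent ambiguity and non-representability
for conjunctive and Boolean grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
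\maketitle

\begin{abstract}
It is proved that inherently ambiguous conjunctive and Boolean languages exist,
which solves a problem posed by Okhotin in 2007.
The witness is a concatenation of two unambiguous linear context-free languages,
and it has no unambiguous grammar even if conjunction and negation are allowed.
The same method yields explicit languages that have no Boolean grammar at all:
one of them is given by the Jacobi symbol,
and another is recognized in logarithmic space.
It follows that unambiguous conjunctive and unambiguous Boolean languages
are not closed under concatenation,
and that conjunctive and Boolean languages are not closed under cyclic shift.
\end{abstract}

\section{Introduction}

Most negative results on formal grammars come down to showing
that some particular language has no grammar of a given kind.
For context-free grammars and their unambiguous subclass, there is a choice of tools:
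pumping arguments, generating functions, and the geometry of linear sets.
With the last of these, Martynova and Okhotin~\cite{MO}
found an unambiguous linear language with a non-context-free complement.
They remarked that such methods are unlikely to be of use
for \emph{conjunctive grammars}~\cite{Conj}, which allow intersection in the rules.
The same is true of \emph{Boolean grammars}~\cite{Bool}, which also allow negation.

The lack of a proof method is the main gap in the theory of these grammars.
Two questions in Okhotin's list of open problems~\cite{Nine},
see also the survey~\cite{Survey}, ask for one directly.
The first is whether some language recognized in quadratic time and linear space
has no Boolean grammar.
The other is whether some language defined by a Boolean grammar
is \emph{inherently ambiguous},
that is, has no \emph{unambiguous Boolean grammar}~\cite{Unamb}.
This paper develops a method that answers both questions with explicit examples,
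and also establishes the properties marked in Table~\ref{t:properties}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|ccc|}
\hline
& includes & closed under & closed under\\
& context-free & concatenation & cyclic shift\\
\hline
Context-free & $+$ & $+$ & $+$\\
Unambiguous conjunctive & $\ominus$ & $\ominus$ & $\ominus$\\
Unambiguous Boolean & $\ominus$ & $\ominus$ & $\ominus$\\
Conjunctive & $+$ & $+$ & $\ominus$\\
Boolean & $+$ & $+$ & $\ominus$\\
\hline
\end{tabular}
\caption{Known positive results ($+$) and the negative results proved below ($\ominus$).}
\label{t:properties}
\end{table}

The classical tools fail for a simple reason.
Already linear conjunctive grammars, which can always be made unambiguous~\cite{Unamb},
describe computation histories of Turing machines.
Hence there is no pumping, no semilinearity, and no algebraic generating function.

Another approach is through the complexity of parsing.
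Unambiguous Boolean grammars are parsed in quadratic time~\cite{Unamb},
whereas Abboud et al.~\cite{ABV} showed that quadratic-time parsing
of a certain context-free language would speed up the search for cliques in graphs.
This suggests that inherent ambiguity exists,
but a proof along these lines would need a super-quadratic lower bound on time.

For linear conjunctive grammars, which are equivalent
to one-way real-time cellular automata,
there is a counting method due to Terrier~\cite{Terrier95,Terrier96}.
One deletes up to $k$ symbols from each end of a string
and records which of the resulting strings are in the language.
The matrix obtained is determined by $O(k)$ bits.
With unrestricted concatenation, this bound is false,
and this is how Terrier showed that some context-free language is not linear conjunctive.

Lower bounds from other areas have recently been applied to other kinds of grammars.
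Mengel and Vinall-Smeeth~\cite{MV} used communication complexity
to bound the size of unambiguous context-free grammars,
and Kim and Park~\cite{KP} used the cell-probe model
to find a linear language that has no parsing expression grammar.

The method in this paper starts from Terrier's matrices.
For every Boolean grammar, it is shown that, at a suitably chosen scale,
such a matrix is almost determined by the concatenations
that split the string far from both of its ends.
These concatenations form a narrow channel between the two ends of the string,
and communication complexity is used to bound what can pass through it.
The scale is chosen by averaging,
in the spirit of Valiant's depth reduction~\cite{Valiant}
and of the chronogram method of Fredman and Saks~\cite{FS}.

\section{Grammars and protocols}

\begin{definition}[\cite{Conj,Bool}]
A Boolean grammar $G=(\Sigma,N,R,S)$ consists of an alphabet $\Sigma$,
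a finite set of nonterminal symbols $N$, an initial symbol $S \in N$,
and a finite set $R$ of rules
\[
A \to \alpha_1 \AND \ldots \AND \alpha_p \AND \lnot\beta_1 \AND \ldots \AND \lnot\beta_q,
\]
where $A \in N$ and $\alpha_i,\beta_j \in (\Sigma \cup N)^*$.
Such a rule states that a string has the property $A$
if it is of each of the forms $\alpha_i$ and of none of the forms $\beta_j$.
The grammar is conjunctive if negation is never used.
It is unambiguous if different rules for the same nonterminal define disjoint languages,
and every string has at most one factorization
according to each $\alpha_i$ and each $\beta_j$.
\end{definition}

A grammar is in \emph{binary normal form} if each rule is either $A \to a$, with $a \in \Sigma$, or
\[
A \to B_1C_1 \AND \ldots \AND B_pC_p \AND \lnot D_1E_1 \AND \ldots \AND \lnot D_qE_q \AND \lnot\epsilon,
\]
with $p \ge 1$ and $B_i,C_i,D_j,E_j \in N$;
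the rule $S \to \epsilon$ is allowed if $S$ occurs in no right-hand side.

\begin{oldtheorem}[Okhotin~\cite{Bool,Unamb}]\label{th:nf}
Every Boolean grammar has an equivalent Boolean grammar in binary normal form.
If the former is unambiguous, then the latter can be chosen unambiguous.
\end{oldtheorem}

The general semantics of negation is therefore not needed here.
For a grammar in the normal form, let $P$ be the set of all pairs $(B,C)$
such that $BC$ occurs in some rule, with or without negation,
and let $s=|P|$.
Denote by $N(w)$ the set of nonterminals that define a string $w$.

\begin{definition}
A \emph{cut} of $w$ for a pair $(B,C) \in P$
is a partition $w=uv$ into non-empty strings with $B \in N(u)$ and $C \in N(v)$.
Its \emph{depth} is $\min(|u|,|v|)$.
The \emph{degree of ambiguity} $d_G(n)$ is the greatest number of cuts
of a string of length at most $n$ for a single pair.
\end{definition}

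Only one property of the normal form will be used:
\emph{for $|w| \ge 2$, the set $N(w)$ is determined
by the set of pairs for which $w$ has a cut}.
For an unambiguous grammar, $d_G(n) \le 1$.

Next, some communication complexity is needed.
Two parties hold $U \in \mathcal U$ and $V \in \mathcal V$, from finite sets,
and exchange bits according to a deterministic protocol.
The sequence of these bits is the \emph{transcript}, and it determines the answer.
A \emph{rectangle} is a set $\mathcal U' \times \mathcal V'$,
with $\mathcal U' \subseteq \mathcal U$ and $\mathcal V' \subseteq \mathcal V$.
All inputs with a given transcript form a rectangle.

\begin{oldtheorem}[Yannakakis~\cite{Yannakakis}]\label{th:yannakakis}
Membership in a union of at most $\nu$ pairwise disjoint rectangles, with $\nu \ge 2$,
can be decided by a protocol that exchanges $O(\log^2 \nu)$ bits.
\end{oldtheorem}

All logarithms are binary, and all random variables take finitely many values.
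Entropy and mutual information are denoted by $H$ and $I$,
and $\eta(p)=-p\log p-(1-p)\log(1-p)$.

\section{Corners of the parsing table}

Fix a grammar $G$ in binary normal form.
Let $w^{i,j}$ denote the string $w$ with the first $i$ and the last $j$ symbols deleted.

\begin{definition}
Let $|w| \ge 2k$. A \emph{cell} is a pair $(i,j)$ with $0 \le i,j<k$.
The matrix $\corner_k(w) \in \{0,1\}^{k \times k}$
has $1$ in the cell $(i,j)$ if and only if $w^{i,j} \in L(G)$.
The set $\deep_{k,r}(w)$ consists of all triples $(i,j,\pi)$,
where $(i,j)$ is a cell, $\pi \in P$,
and $w^{i,j}$ has a cut for $\pi$ of depth at least $r$.
\end{definition}

The same scales are used throughout the paper.
They depend on a constant $T \ge 2$, to be chosen according to the grammar,
and on a power of two $m \ge 2$:
\[
k_t=m^{40^t}, \qquad r_t=k_t^{20} \qquad (0 \le t \le T).
\]
Note that $r_{t-1}=\sqrt{k_t}$.
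All asymptotic notation refers to $m \to \infty$, with $G$ and $T$ fixed.

\begin{lemma}\label{lem:corner}
Let $W$ be a random string of length at least $2k_T$, with any distribution.
Then there exist $t \in \{1,\ldots,T\}$ and $a,b \in \{0,\ldots,k_T-k_t\}$,
such that, for $k=k_t$, $r=r_t$ and $w=W^{a,b}$,
\[
H\big(\corner_k(w) \bigm| \deep_{k,r}(w)\big) \le s\,\eta(1/T)\,k^2+O(k^{3/2}).
\]
\end{lemma}
\begin{proof}
Call a triple $(i,j,\pi)$, with $0 \le i,j<k_T$ and $\pi \in P$, \emph{$t$-intermediate}
if $W^{i,j}$ has cuts for $\pi$ and their greatest depth is in $[r_{t-1},r_t)$.
A triple is $t$-intermediate for at most one $t$.
So, for some $t$, the expected number of $t$-intermediate triples is at most $sk_T^2/T$.
Fix this $t$, and divide the $k_T \times k_T$ square into $k \times k$ squares.
In one of them, the expected number of $t$-intermediate triples is at most $sk^2/T$.
Let $(a,b)$ be its least coordinates.
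From now on, cells are counted relative to $w=W^{a,b}$.

Consider the following additional data.
\begin{itemize}
\item
The set of $t$-intermediate triples in this square.
It is given by $sk^2$ bits, with the average probability of $1$ at most $1/T$.
As $\eta$ is concave, and increasing on $[0,\frac12]$,
the entropy of this set is at most $s\,\eta(1/T)\,k^2$.
\item
The first $k$ and the last $k$ symbols of $w$, which take $O(k)$ bits.
\item
The sets $N(w^{i,j})$ for all cells with $\max(i,j) \ge k-\sqrt k$,
which take at most $2|N|k^{3/2}$ bits.
\end{itemize}
It is enough to show that these data and $\deep_{k,r}(w)$
determine $N(w^{i,j})$ for every cell.
This is done by descending induction on $i+j$.

Let $i,j<k-\sqrt k$.
The string $w^{i,j}$ has a cut for $\pi$ if and only if
the triple $(i,j,\pi)$ is in $\deep_{k,r}(w)$, or it is $t$-intermediate,
or there is a cut for $\pi$ of some depth $e<\sqrt k$.
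In a partition of such a depth,
a part of length $e$ lies within the first $k$ or the last $k$ symbols of $w$, and is known.
The other part is $w^{i+e,j}$ or $w^{i,j+e}$,
and its set of nonterminals has already been determined.
Thus all three conditions can be checked, and this gives $N(w^{i,j})$.
\end{proof}

The factor $s\,\eta(1/T)$ is of the order $(\log T)/T$.
To obtain a contradiction, it remains to find a single distribution on strings,
under which the deep cuts leave more uncertainty than that at each of the $T$ scales.

\section{The inherent ambiguity result}

For binary strings, let $\alpha \preceq u$ mean
that $|\alpha|=|u|$ and that $u$ has $1$ in every position where $\alpha$ has $1$.
The witness language is defined over the alphabet $\Sigma=\{0,1,\#\}$.
\[
L=\set{u\,z\,\#\,\alpha\rev\,\#\,\beta\,\#\,z'\,v\rev}
{z,z' \in \Sigma^*,\ \alpha \preceq u,\ \beta \preceq v}
\]
That is, a string must contain two neighbouring fields,
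of which one matches its beginning, and the other matches its end.
This can be checked in linear time. A context-free grammar for $L$ is as follows.
\begin{align*}
S &\to A\#B\\
A &\to 0A0 \mid 1A0 \mid 1A1 \mid C\#\\
B &\to 0B0 \mid 0B1 \mid 1B1 \mid \#C\\
C &\to 0C \mid 1C \mid \#C \mid \epsilon
\end{align*}
The rules for $A$, $B$ and $C$ are linear,
and the choice between them is determined by the first and the last symbols of a string.
Hence $L$ is a concatenation of two unambiguous linear languages.

\begin{theorem}\label{th:ambiguity}
The context-free language $L$ has no unambiguous Boolean grammar.
Moreover, for every Boolean grammar $G$ for $L$ in binary normal form,
there is $\epsilon>0$ such that $d_G(n) \ge n^\epsilon$ for all sufficiently large $n$.
\end{theorem}

\begin{corollary}
Inherently ambiguous languages exist both for conjunctive and for Boolean grammars.
Neither the unambiguous conjunctive nor the unambiguous Boolean languages
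are closed under concatenation.
\end{corollary}

The proof rests on two lemmas.
The first of them will show that, if the ambiguity is low,
then the deep cuts are found by a short protocol.
Bounds of this kind are due to Karchmer et al.~\cite{KNSW};
a weak one is sufficient here.

\begin{lemma}\label{lem:few}
Let at most $\nu$ rectangles be given, with $\nu \ge 2$,
and let each input belong to at most $d$ of them.
Then membership in their union can be decided by exchanging $O(d^3\log^2\nu)$ bits.
\end{lemma}
\begin{proof}
The protocol has stages $e=d,d-1,\ldots,1$.
Before stage $e$, every input consistent with the transcript
belongs to at most $e$ of the given rectangles.
These inputs form a rectangle,
and inside it the $e$-fold intersections of the given rectangles are pairwise disjoint.
There are at most $\nu^e$ such intersections,
and, by Theorem~\ref{th:yannakakis},
membership in their union is decided using $O(e^2\log^2\nu)$ bits.
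If the answer is positive, the protocol accepts.
Otherwise, the condition for stage $e-1$ holds; after stage $1$, the protocol rejects.
\end{proof}

The second lemma states that a short protocol
learns almost nothing about the pairwise intersections of random sets.
It is an all-pairs version of the bound for set disjointness
by Babai et al.~\cite{BFS}.

\begin{lemma}\label{lem:disj}
Let $k \ge 2$, $q=k^{-8}$ and $\nu=k^{16}$.
Let $U$ and $V$ be independent, and let $a_{p,i}$ and $b_{p,j}$,
with $1 \le p \le \nu$ and $0 \le i,j<k$,
be bits determined by $U$ and by $V$, respectively.
Assume that all these bits are independent, and each equals $1$ with probability $q$.
Let $f_{i,j}=\bigvee_p a_{p,i}b_{p,j}$.
Then, for the transcript $\Pi$ of any protocol on $(U,V)$ exchanging at most $k^3$ bits,
and for every set of cells $K$,
\[
H\big((f_{i,j})_{(i,j) \in K} \bigm| \Pi\big) \ge \tfrac12|K|-10k^{3/2}-1.
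\]
\end{lemma}
\begin{proof}
Let $X_p$ be the matrix $(a_{p,i}b_{p,j})_{i,j}$.
Let $X'_1,\ldots,X'_\nu$ be $k \times k$ matrices of fresh independent bits,
each equal to $1$ with probability $q^2$.
The plan is to replace each $X_p$ with $X'_p$.
Denote by $Y_p$ the collection of all $2k$ bits $a_{p,i}$ and $b_{p,j}$,
and let $F_p=(\Pi,Y_1,\ldots,Y_{p-1})$.
Let $\delta_p$ be the expected total variation distance
between the distribution of $X_p$ conditioned on $F_p$
and the distribution of $X'_p$.

\begin{claim}\label{cl:distance}
$\sum_p \delta_p \le 10k^{-1/2}$.
\end{claim}
\begin{proof}
Let $I_p=I(Y_p;\Pi \mid Y_1,\ldots,Y_{p-1})$.
By the chain rule, $\sum_p I_p \le H(\Pi) \le k^3$.
Fix $p$ and a cell $(i,j)$, and let
$\alpha=\Pr[a_{p,i}=1 \mid F_p]$ and $\beta=\Pr[b_{p,j}=1 \mid F_p]$.
Since $Y_p$ is independent of $Y_1,\ldots,Y_{p-1}$,
one has $I(a_{p,i};F_p) \le I_p$.
This mutual information is the expected Kullback--Leibler divergence
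of a bit with mean $\alpha$ from a bit with mean $q$.
As a function of $\alpha$, the divergence and its derivative vanish at $q$,
and its second derivative is at least $1/q$ on $(0,q]$.
So it is at least $(q-\alpha)^2/(2q)$ for $\alpha \le q$.
Writing $z^+=\max(z,0)$, this gives
$\E(q-\alpha)^+ \le \sqrt{2qI_p}$, and the same holds for $\beta$.

Each value of $F_p$ defines a rectangle,
so that $U$ and $V$ remain independent given $F_p$.
Thus $\Pr[a_{p,i}b_{p,j}=1 \mid F_p]=\alpha\beta$, and $\E\alpha\beta=q^2$.
Therefore,
\[
\E|\alpha\beta-q^2| = 2\E(q^2-\alpha\beta)^+
\le 2q\E\big((q-\alpha)^+ +(q-\beta)^+\big) \le 4q\sqrt{2qI_p}.
\]

For a random binary matrix $X$, let $\Delta(X)$
be the expected number of ordered pairs of distinct cells that both contain $1$.
The total variation distance between two such matrices $X$ and $X'$ is at most
\[
\sum_{i,j}\big|\Pr[X_{i,j}=1]-\Pr[X'_{i,j}=1]\big|+2\Delta(X)+2\Delta(X').
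\]
Indeed, the distance is at most the sum of the absolute differences
of probabilities over all non-zero matrices.
For $X$, the matrices with two or more $1$s have total probability at most $\Delta(X)$,
and the probabilities of the matrices with a single $1$
differ from the numbers $\Pr[X_{i,j}=1]$ by at most $\Delta(X)$ in total;
likewise for $X'$.

Two distinct cells of $X_p$ involve at least three distinct bits,
and so $\Delta(X_p) \le k^4q^3$; also $\Delta(X'_p) \le k^4q^3$.
Applying the above bound for each value of $F_p$ and averaging yields
$\delta_p \le 4k^2q\sqrt{2qI_p}+4k^4q^3$.
Finally, $\nu=q^{-2}$ and $\sum_p\sqrt{I_p} \le \sqrt{\nu k^3}$, whence
$\sum_p\delta_p \le 4k^2\sqrt{2qk^3}+4k^4q \le 10k^{-1/2}$.
\end{proof}

Consider the tuples $(\Pi,X_1,\ldots,X_p,X'_{p+1},\ldots,X'_\nu)$, for $0 \le p \le \nu$.
As $F_p$ determines $\Pi,X_1,\ldots,X_{p-1}$,
the distance between the tuples numbered $p-1$ and $p$ is at most $\delta_p$.
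Let $f'$ be the entrywise disjunction of $X'_1,\ldots,X'_\nu$.
By Claim~\ref{cl:distance}, the pairs $(\Pi,f)$ and $(\Pi,f')$
are at distance at most $10k^{-1/2}$.
Hence they can be coupled so that $\Pi$ is the same in both,
and $\Pr[f \ne f'] \le 10k^{-1/2}$.

The entries of $f'$ are independent of each other and of $\Pi$.
Each equals $1$ with probability $1-(1-1/\nu)^\nu \in [\frac12,\frac34]$,
and thus has entropy at least $\frac12$.
For the restrictions of $f$ and $f'$ to $K$, Fano's inequality gives
\[
\tfrac12|K| \le H(f'_K \mid \Pi) \le H(f_K \mid \Pi)+H(f'_K \mid f_K)
\le H(f_K \mid \Pi)+1+10k^{3/2}. \qedhere
\]
\end{proof}

An intersection problem will now be planted at each of the $T$ scales,
and the $T$ answers will be combined by a threshold function.
Then every scale decides the outcome in about a $1/\sqrt T$ fraction of the cells,
which is more than Lemma~\ref{lem:corner} permits.

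\begin{proof}[Proof of Theorem~\ref{th:ambiguity}]
By Theorem~\ref{th:nf}, it suffices to prove the second assertion.
Choose $T \ge 2$ so that
\begin{equation}\label{eq:T}
s\,\eta(1/T)<\frac{1}{20\sqrt T}.
\end{equation}
Consider the sum of $T-1$ independent bits, each with mean $1-1/e$.
By Chebyshev's inequality, it is within $\sqrt T$ of its mean
with probability at least $\frac34$.
This range contains at most $3\sqrt T$ integers,
so some value $\tau \in \{0,\ldots,T-1\}$ has probability at least $1/(4\sqrt T)$.

For each $t \in \{1,\ldots,T\}$, choose pairwise disjoint sets $C_{t,p}$,
with $1 \le p \le k_t^{16}$,
each consisting of $8\log k_t$ multiples of $k_t$ from the interval $[2k_t,r_t/2]$.
This interval contains $k_t^{19}/2-1$ such multiples, which is enough.
For binary strings $x,y$ of length at least $r_T$, let
\[
f_t(x,y)=\bigvee_{p}\ \bigwedge_{c \in C_{t,p}}(x_c \wedge y_c).
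\]
The condition $\sum_t f_t(x,y)>\tau$ is a disjunction
of at most $\prod_t(1+k_t^{16})$ conjunctions of variables:
one chooses $\tau+1$ scales and an index $p$ for each of them.
Represent each conjunction by the characteristic vectors
$\alpha,\beta \in \{0,1\}^{r_T}$ of the positions it uses in $x$ and in $y$.
Let $n=2r_T$, and let $M$ be the concatenation of the strings
$\#\alpha\rev\#\beta\#0^{n+1}$ over all these conjunctions, followed by $\#$.

Then, for all binary $x,y$ of lengths between $r_T$ and $n$,
\begin{equation}\label{eq:threshold}
xMy\rev \in L \quad\text{if and only if}\quad \sum_{t=1}^T f_t(x,y)>\tau.
\end{equation}
Indeed, the strings $u$ and $v$ in the definition of $L$
have to be prefixes of $x$ and $y$, so the fields $0^{n+1}$ are too long to be matched.
The only remaining pairs of neighbouring fields are those that represent the conjunctions.

Let $W$ be obtained by attaching $n$ uniformly random bits to each side of $M$.
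Its length is at most $m^\kappa$, for a constant $\kappa$ depending only on $T$.
It will be shown that $d_G(m^\kappa)>m$ for all sufficiently large powers of two $m$.
As $d_G$ is non-decreasing, this implies the theorem.

Suppose that $d_G(m^\kappa) \le m$.
Let $t$, $k$, $r$ and $w$ be given by Lemma~\ref{lem:corner}.
Then $w=xMy\rev$, where $x$ and $y$ are independent uniformly random strings
of fixed lengths.
For a cell $(i,j)$, let $f_{t'}^{i,j}$ be the value of $f_{t'}$
on $x$ and $y$ with their first $i$ and $j$ symbols deleted, respectively.
These strings have length at least $r_T$,
so \eqref{eq:threshold} applies to $w^{i,j}$.
Let $U$ and $V$ be the symbols of $x$ and of $y$ in the positions $[2k,r)$,
and let $Z$ be all their remaining symbols.

\begin{claim}\label{cl:protocol}
For large $m$ and for every fixed value of $Z$, the set $\deep_{k,r}(w)$
is computed by a protocol on $(U,V)$ that exchanges at most $k^3$ bits.
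\end{claim}
\begin{proof}
In a partition of $w^{i,j}$ into two parts of length at least $r$,
the left part contains all of $U$, and the right part contains all of $V$.
Hence the inputs $(U,V)$ for which this partition is a cut for $\pi$ form a rectangle.
For each triple $(i,j,\pi)$, there are at most $m^\kappa$ such rectangles,
and each input belongs to at most $m$ of them.
By Lemma~\ref{lem:few}, all triples are handled using $O(k^2m^3\log^2m)$ bits,
and $k \ge m^{40}$.
\end{proof}

Call a cell \emph{pivotal} if $\sum_{t' \ne t}f_{t'}^{i,j}=\tau$.
In a pivotal cell, the entry of $\corner_k(w)$ equals $f_t^{i,j}$.

\begin{claim}\label{cl:pivotal}
The set of pivotal cells is determined by $Z$.
For large $m$, its expected size is at least $k^2/(5\sqrt T)$.
\end{claim}
\begin{proof}
For $t'<t$, the value $f_{t'}^{i,j}$ depends on positions below $k+r_{t'}/2<2k$.
For $t'>t$, it depends on positions starting from $2k_{t'}>r$.
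All these positions belong to $Z$.
For a fixed cell, the values $f_{t'}^{i,j}$ for different $t'$
use disjoint positions, and are independent.
Each has mean $1-(1-k_{t'}^{-16})^{k_{t'}^{16}}$, which tends to $1-1/e$.
By the choice of $\tau$, the cell is pivotal
with probability at least $1/(4\sqrt T)-o(1)$.
\end{proof}

Now let $a_{p,i}=\bigwedge_{c \in C_{t,p}}x_{c+i}$
and $b_{p,j}=\bigwedge_{c \in C_{t,p}}y_{c+j}$,
so that $f_t^{i,j}=\bigvee_p a_{p,i}b_{p,j}$.
The positions $c+i$ are in $[2k,r)$,
and they are pairwise distinct, because $c$ is a multiple of $k$ and $0 \le i<k$.
Thus these bits satisfy the conditions of Lemma~\ref{lem:disj}.
For each value of $Z$, apply that lemma to the protocol from Claim~\ref{cl:protocol}
and to the set of pivotal cells.
The transcript $\Pi$ and $Z$ together determine $\deep_{k,r}(w)$.
Averaging over $Z$ and using Claim~\ref{cl:pivotal} gives
\[
H\big(\corner_k(w) \bigm| \deep_{k,r}(w)\big)
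\ge H\big(\corner_k(w) \bigm| \Pi,Z\big)
\ge \frac{k^2}{10\sqrt T}-O(k^{3/2}).
\]
For large $m$, this contradicts Lemma~\ref{lem:corner} and~\eqref{eq:T}.
\end{proof}

\section{The non-representability result}

In this section, there is no restriction on ambiguity.
For a binary string $u$, let $\num u$ be the number with binary notation $1u$;
this is a bijection between $\{0,1\}^*$ and the positive integers.
Consider the following two languages, in which all fields are binary strings,
and the large parentheses denote the Jacobi symbol.
\begin{align*}
L_{\mathrm{Jac}} &= \Big\{\, u\#v\#u' \Bigm| \num v \text{ is odd and }
\Big(\frac{\num u+\num{u'}}{\num v}\Big)=1 \,\Big\}\\
L_{\mathrm{poly}} &= \Big\{\, u\#v\#c_0\#\ldots\#c_d\#u' \Bigm|
\sum_{i=0}^d \num{c_i}\big(\num u+\num{u'}\big)^i \bmod \num v \text{ is odd} \,\Big\}
\end{align*}
The first language is recognized in quadratic time and linear space
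by the binary algorithm for the Jacobi symbol.
The second one is recognized in logarithmic space,
because this space suffices for iterated multiplication and for division~\cite{HAB}.

\begin{theorem}\label{th:nonBoolean}
Neither $L_{\mathrm{Jac}}$ nor $L_{\mathrm{poly}}$ is defined by a Boolean grammar.
\end{theorem}

The reason is the same for both languages:
for a random middle part, they behave like a random function of the two ends of the string.

\begin{definition}
A language $L' \subseteq \Sigma^*$ is called \emph{hashing}
if there are two-element sets $\Gamma,\Gamma' \subseteq \Sigma$ with the following property.
For every sufficiently large $n$,
there is a random string $M$, of a fixed length not exceeding $n^{4/3}$, such that
\[
\Big|\E\,(-1)^{|\set{(x,y) \in Q}{xMy \in L'}|}\Big| \le 2^{-n}
\]
for every non-empty $Q \subseteq \Gamma^{\le n} \times (\Gamma')^{\le n}$
with $|Q| \le n^{1/4}$.
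\end{definition}

\begin{lemma}\label{lem:examples}
The languages $L_{\mathrm{poly}}$ and $L_{\mathrm{Jac}}$ are hashing,
with $\Gamma=\Gamma'=\{0,1\}$.
\end{lemma}
\begin{proof}
For $L_{\mathrm{poly}}$, let $p=\num v$ be a prime between $2^{2n+2}$ and $2^{2n+3}$,
and let $d=\lfloor n^{1/4}\rfloor$.
Let $M=0^{n+1}\#v\#c_0\#\ldots\#c_d\#$,
where the numbers $\num{c_i}$ are independent and uniform in $[2^{2n+3},2^{2n+3}+p)$.
The length of $M$ is $O(n^{5/4})$.
In a string $xMy$, a uniformly random polynomial of degree at most $d$ modulo $p$
is evaluated at the point $2^{n+1}\num x+\num y<p$.
Different pairs $(x,y)$ give different points,
and the values at any $d+1$ points are independent and uniform.
So the expectation equals $p^{-|Q|}$.

For $L_{\mathrm{Jac}}$, let $p=\num v$ be a prime between $2^{5n+2}$ and $2^{5n+3}$.
Let $M=c\#v\#$, where $c$ is the $4n$-digit binary notation
of a uniformly random integer $z \in [0,2^{4n})$.
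Then $xMy \in L_{\mathrm{Jac}}$ if and only if $\chi(z+2^{4n}\num x+\num y)=1$,
where $\chi$ is the Legendre symbol modulo $p$.
The argument is always strictly between $0$ and $p$,
and different pairs $(x,y)$ give different shifts of $z$.
Thus, up to the sign, the expectation is the average of $\chi(g(z))$,
where $g$ is a product of $|Q|$ distinct monic linear factors.
By Weil's bound for incomplete sums~\cite{MS},
the sum of $\chi(g(z))$ for such a polynomial over an interval of length at most $p$
has absolute value at most $9\deg(g)\sqrt p\,\log p$.
After division by $2^{4n}$, this is less than $2^{-n}$ for large $n$.
\end{proof}

Theorem~\ref{th:nonBoolean} is then a consequence of the following general statement.

\begin{lemma}\label{lem:hashing}
No hashing language is defined by a Boolean grammar.
\end{lemma}

The deep cuts can no longer be found by a short protocol.
Instead, they are grouped by their depth.
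Cuts of depth about $J$ separate $J$ random symbols on the left
from $J$ random symbols on the right,
and there are far fewer than $J^2$ places for them.
This turns out to be enough to eliminate the groups one by one.

\begin{proof}
Suppose that a hashing language is defined by a grammar $G$ in binary normal form.
Choose $T \ge 2$ with $s\,\eta(1/T)<\frac12$, and let $m$ be large.
Let $n=2r_T$, and let $W$ be obtained from the random string $M$ for this $n$
by attaching $n$ independent uniform symbols from $\Gamma$ on the left,
and $n$ such symbols from $\Gamma'$ on the right.
Let $t$, $k$, $r$ and $w$ be given by Lemma~\ref{lem:corner}.
On each side of $M$, the string $w$ has at least $r_T$ random symbols.

Let $J_\ell=k^{19+\ell}$ for $1 \le \ell \le h$, where $h$ is determined by $J_h=r_T$.
Then $J_1=r$, and $h \le 40^T$ is bounded independently of $m$.
Let $J_{h+1}=\infty$.
Denote by $U_\ell$ the symbols of $w$ in the positions $(J_\ell/2,J_\ell]$,
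and by $V_\ell$ the symbols in the same positions counted from the right end.
These $2h$ blocks are disjoint.
Let $Z$ be the rest of $w$, including $M$.

Let $D_\ell$ be the set of triples $(i,j,\pi)$
for which $w^{i,j}$ has a cut for $\pi$ of depth in $[J_\ell,J_{\ell+1})$.
The tuple $D=(D_1,\ldots,D_h)$ determines $\deep_{k,r}(w)$,
and it takes at most $2^{hsk^2}$ values.
Fix one such value $d=(d_1,\ldots,d_h)$.

Define the \emph{weight} of a real function of two arguments
as the least sum of absolute values of the coefficients in its representation
as a linear combination of indicators of rectangles.
The weight of a product is at most the product of the weights.
The first step uses the approximation of a disjunction by Chebyshev polynomials,
as in Nisan and Szegedy~\cite{NS}.

\begin{claim}\label{cl:approx}
For each $\ell$, there is a function $g_\ell(w)$ with values in $[0,1]$,
which differs from the indicator of $D_\ell=d_\ell$ by at most $sk^24^{-k^3}$,
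and has the following property.
Whenever all variables except $U_\ell$ and $V_\ell$ are fixed,
its weight as a function of $(U_\ell,V_\ell)$
is at most a number $\omega_\ell=2^{o(J_\ell)}$.
\end{claim}
\begin{proof}
The number of partitions of $w^{i,j}$ with the shorter part of length in $[J_\ell,J_{\ell+1})$
is at most $2kJ_\ell$ for $\ell<h$, and at most $3n^{4/3}$ for $\ell=h$.
In both cases, it is at most $\nu=\lfloor 8J_\ell^{4/3}\rfloor$.
In each such partition, the left part contains $U_\ell$
and the right part contains $V_\ell$.
Hence, with the other variables fixed,
the number $z$ of these partitions that are cuts for $\pi$
is a sum of at most $\nu$ indicators of rectangles.

Let $\psi$ be the Chebyshev polynomial of degree $\lceil\sqrt\nu\rceil$.
Then $|\psi| \le 1$ on $[-1,1]$, and $\psi(1+1/\nu) \ge 1+(\deg\psi)^2/\nu \ge 2$.
The polynomial
\[
\varphi(z)=\left(\frac{\psi\big(1+(1-z)/\nu\big)}{\psi(1+1/\nu)}\right)^{2k^3}
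\]
has degree $\Delta=2k^3\lceil\sqrt\nu\rceil$.
It satisfies $\varphi(0)=1$, and $0 \le \varphi(z) \le 4^{-k^3}$ for $1 \le z \le \nu$.
On $\{0,\ldots,\nu\}$, Newton's formula gives
$\varphi(z)=\sum_{e \le \min(\Delta,\nu)}\lambda_e\binom ze$,
where the finite differences $\lambda_e$ satisfy $\lambda_0=1$ and $|\lambda_e| \le 2^e$.
Here $\binom ze$ is a sum of at most $\nu^e$ indicators of rectangles,
namely, of the $e$-fold intersections.
So both $\varphi(z)$ and $1-\varphi(z)$ have weight at most $(2\nu+1)^\Delta$.

Let $g_\ell$ be the product, over all $sk^2$ triples,
of $1-\varphi(z)$ for the triples in $d_\ell$, and of $\varphi(z)$ for the others.
All factors are in $[0,1]$, so the error is at most the sum of their errors.
The logarithm of the weight is at most
$sk^2\Delta\log(2\nu+1)=O(k^5J_\ell^{2/3}\log J_\ell)$.
This is $o(J_\ell)$, because $k^5 \le J_\ell^{1/4}$.
\end{proof}

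For a non-empty set of cells $K$, let $\Phi_K(w)$ be $(-1)$
raised to the number of $1$s of $\corner_k(w)$ in $K$.
The next step is a repeated use of the Cauchy--Schwarz inequality,
in the manner of Babai et al.~\cite{BNS}, from the smallest blocks to the largest.

\begin{claim}\label{cl:correlation}
$|\E\,\Phi_K\,g_1\cdots g_h| \le 2^{-\Omega(k^{20})}$.
\end{claim}
\begin{proof}
For $0 \le \ell \le h$, a \emph{doubling of order $\ell$} is a choice of two values
for each of the blocks $U_1,V_1,\ldots,U_\ell,V_\ell$.
It is \emph{proper} if the two values are distinct for every block.
A doubling gives $4^\ell$ ways to fill in these blocks.
Multiply the $4^\ell$ corresponding instances of $\Phi_K\,g_{\ell+1}\cdots g_h$,
and take the expectation over the remaining blocks and $Z$,
which are common to all instances.
Let $\epsilon_\ell$ be the greatest absolute value of this expectation
over all proper doublings of order $\ell$.
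The quantity to be estimated is $\epsilon_0$.

First, $\epsilon_h \le 2^{-n}$.
Indeed, fix a proper doubling of order $h$ and all symbols of $Z$ outside $M$.
The product tests the membership of $4^h|K|$ strings of the form $xMy$.
Their pairs $(x,y)$ are distinct:
for different cells, the lengths differ,
and for the same cell, one of the blocks differs.
As $4^h|K| \le k^5 \le n^{1/4}$ for large $m$,
the definition of a hashing language applies.

Now fix a proper doubling of order $\ell-1$.
Write the product as $gF$,
where $g$ is the product of the $4^{\ell-1}$ instances of $g_\ell$,
and $F$ is the product of all other factors.
Fix also all remaining variables except $U_\ell$ and $V_\ell$.
Then $g$ has weight at most $\omega_\ell^{4^{\ell-1}}$.
For the indicator $\rho$ of any rectangle,
two applications of the Cauchy--Schwarz inequality give
\[
|\E\,\rho F|^4 \le \E\,F(U,V)F(U,V')F(U',V)F(U',V'),
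\]
where $U,U'$ and $V,V'$ are independent copies of $U_\ell$ and $V_\ell$.
So $|\E\,gF|$ is at most $\omega_\ell^{4^{\ell-1}}$
times the fourth root of the right-hand side.
Average this over the variables just fixed, using the concavity of the root.
The values $U,U',V,V'$ extend the doubling to order $\ell$,
and the product of the four values of $F$ is the product for the extended doubling.
It is at most $1$ in absolute value,
and the extension fails to be proper with probability at most $p_\ell=2^{1-J_\ell/2}$.
Therefore, $\epsilon_{\ell-1} \le \omega_\ell^{4^{\ell-1}}(p_\ell+\epsilon_\ell)^{1/4}$,
which implies
\[
\epsilon_{\ell-1}^{4^{-(\ell-1)}}
\le \omega_\ell\big(p_\ell^{4^{-\ell}}+\epsilon_\ell^{4^{-\ell}}\big).
\]
Combining these inequalities for $\ell=1,\ldots,h$ yields
\[
\epsilon_0 \le \sum_{\ell=1}^h \omega_1\cdots\omega_\ell\,p_\ell^{4^{-\ell}}
+\omega_1\cdots\omega_h\,2^{-n/4^h}.
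\]
Since $h$ is bounded, $\omega_1\cdots\omega_\ell=2^{o(J_\ell)}$ and $n=2J_h$,
every term is at most $2^{-\Omega(J_1)}$, and $J_1=k^{20}$.
\end{proof}

By the two claims, for large $m$, for every $d$ and for every non-empty $K$,
the product of $\Phi_K$ and the indicator of $D=d$
has expectation at most $hsk^24^{-k^3}+2^{-\Omega(k^{20})} \le 2^{-k^3}$ in absolute value.
The indicator of $\corner_k(w)=X$, for a fixed matrix $X$,
is the average of the functions $\pm\Phi_K$ over all $2^{k^2}$ sets $K$,
in which the empty set contributes the constant $1$.
Hence
\[
\Pr[\corner_k(w)=X,\ D=d] \le 2^{-k^2}\Pr[D=d]+2^{-k^3}.
\]
By Jensen's inequality, for large $m$,
\begin{align*}
H\big(\corner_k(w) \bigm| D\big)
&\ge -\log\sum_d\max_X\Pr[\corner_k(w)=X,\ D=d]\\
&\ge -\log\big(2^{-k^2}+2^{hsk^2-k^3}\big) \ge k^2-1.
\end{align*}
On the other hand, $D$ determines $\deep_{k,r}(w)$,
and so, by Lemma~\ref{lem:corner}, this entropy is at most $k^2/2+O(k^{3/2})$.
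The two bounds are incompatible.
\end{proof}

It is essential that the two arguments are at the opposite ends of the string.
Once they are placed side by side, a grammar can evaluate the polynomial.
This gives a non-closure result for the \emph{cyclic shift},
which maps a language $L'$ to $\set{vu}{uv \in L'}$.
A conjunctive grammar is \emph{linear}
if each conjunct contains at most one nonterminal;
such grammars are closed under union and under intersection with regular languages.

\begin{corollary}
There is a linear conjunctive language whose cyclic shift has no Boolean grammar.
\end{corollary}
\begin{proof}
Let $\bar y$ denote a copy of a binary string $y$ over new symbols $\bar0,\bar1$,
let $\Sigma_0=\{0,1,\bar0,\bar1,\#\}$, and let $\square$ be a blank.
Consider a multitape Turing machine that, given $\bar yz$ with $z \in \{0,1,\#\}^*$,
decides whether $zy \in L_{\mathrm{poly}}$
by Horner's rule with fast arithmetic~\cite{SS}.
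On an input $\bar yxM$, with $|x|,|y| \le n$ and $M$ as in Lemma~\ref{lem:examples},
it makes $n^{5/4+o(1)}$ steps.

Such a machine is simulated, with a linear slowdown,
by a one-dimensional cellular automaton~\cite{Cole,Smith}
that starts on the input surrounded by blanks.
It can be arranged that a designated state $q^*$ never appears if the input is rejected,
and otherwise appears in the first cell of the input at the end of the simulation,
and stays there.
Let $\delta$ be the local rule, which reads three neighbouring cells.
For all states $q_1,q_2,q_3$ and all symbols $a,b,b',c \in \Sigma_0\cup\{\square\}$,
take the rules
\[
A_a \to a, \qquad
A_{\delta(q_1,q_2,q_3)} \to A_{q_1}bc \AND aA_{q_2}c \AND ab'A_{q_3}.
\]
By induction on $\tau$, a string of length $2\tau+1$ has the property $A_q$
if and only if its central cell is in the state $q$ after $\tau$ steps.
The desired language is
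\[
L_0=\big(L(A_{q^*}) \cup L(A_{q^*})\square\big) \cap \square^*\Sigma_0^*\square^*.
\]

Let $j=3\lceil n^{1.3}\rceil$, with $n$ large.
The cyclic shifts of $xM\square^j\bar y$ that belong to $\square^*\Sigma_0^*\square^*$
are the strings $\square^i\bar yxM\square^{j-i}$.
If $xMy \notin L_{\mathrm{poly}}$, then none of them is in $L_0$.
Otherwise, choose $i$ so that the first non-blank symbol is central,
after deleting the last blank if the length is even.
Then $i \ge n^{1.3}$ exceeds the time of the simulation, and this string is in $L_0$.
Thus the cyclic shift of $L_0$ is hashing,
with $\Gamma=\{0,1\}$, $\Gamma'=\{\bar0,\bar1\}$ and the middle part $M\square^j$,
and Lemma~\ref{lem:hashing} applies.
\end{proof}

\section{Conclusion}

Conjunction and negation cannot replace an ambiguous concatenation,
and even all three together cannot define some languages of very low complexity.

The method requires the corners of the parsing table to have entropy proportional to their area.
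For this reason, it says nothing about languages over a one-symbol alphabet,
or about thin languages such as $\set{ww}{w \in \{a,b\}^*}$.
It also treats a language and its complement alike,
and so it does not address the question on complementation
recalled by Martynova and Okhotin~\cite{MO}.

The exponent $\epsilon$ in Theorem~\ref{th:ambiguity} depends on the grammar.
It would be interesting to know whether some context-free language
requires the degree of ambiguity $\Omega(n)$ in every Boolean grammar.

\end{document}
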